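# Exact thresholds for the survival, binding and splitting of a bright soliton after a spin-orbit quench in a Bose-Einstein condensate

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a two-component bright soliton in a quasi-one-dimensional Bose-Einstein condensate with spin-independent attraction $g$. For vanishing Rabi coupling, we determine the solitons produced by a sudden quench of the spin-orbit (SO) coupling to any strength $k_L$. There are exactly three regimes. Below $k_1=(g/\pi)\ln(1+\sqrt2)$ one soliton survives, and its oscillations die out. Between $k_1$ and a second threshold $k_2$ a bound two-soliton breather forms. Above $k_2$ exactly two solitons fly apart. We prove that $k_2$ is unique, characterize it by a geometrically convergent series, and show that $0.39<(2k_2/g)^2<0.40$. The proof counts the eigenvalues of the Manakov spectral problem for all $k_L$ and excludes spectral singularities except at $k_1$. For the parameters proposed for $^{39}$K, where simulations had placed the transition between $k_L=0.2$ and $0.5$, we obtain $k_1=0.2244\ldots$ and $0.2497<k_2<0.2530$.

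## 1. Introduction

Raman lasers can couple the pseudospin of a Bose-Einstein condensate (BEC) to its momentum [1]. With attractive interactions, such condensates support plain and striped bright solitons [2], whose shapes depend on their velocity [3]. Since the lasers can be switched quickly, a quench of the SO coupling is a natural way to set the two spin components of a soliton in relative motion.

Ravisankar, Sriraman, Salasnich and Muruganandam [4] explored this method of spin transport by integrating the coupled Gross-Pitaevskii (GP) equations. For a bright soliton they reported decay and revival at $k_L=0.1$ and $0.2$, and separation of the components for $k_L\ge0.5$. Related quenches have since been studied for dark-bright solitons [5] and for a reversal of the Rabi field [6]. Simulations over a finite time do not settle whether the revivals last, how many solitons are produced, or how many transitions lie between these values of $k_L$.

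The same initial value problem describes soliton trapping in birefringent fibres, found numerically by Menyuk [7]. Approximate splitting thresholds were derived by Kivshar [8] and by Kaup, Malomed and Tasgal [9]. The closest earlier work is that of Kaup and Malomed [11], who showed that trapping already occurs in the integrable Manakov model [10].

Exact eigenvalue counts are known for the scalar sech pulse [12] and for real single-lobe pulses [13]; see [14] for the vector problem. They do not apply here, because the quench makes the polarization rotate along the pulse. The passage from stationary to separating solitons is familiar from scalar two-pulse data, where it has been located variationally [15]. Long-time asymptotics for the Manakov model are available [16], but they assume simple eigenvalues and no spectral singularities.

In this paper, we classify the discrete spectrum of the quenched soliton for every $k_L$ and verify these two assumptions away from the thresholds. To our knowledge, neither the count nor the uniqueness of the splitting threshold has been proved before. We use the Rosen-Zener formula [17], and a multiplier argument in the spirit of the virial identities of [13] and the commutator method for tridiagonal matrices [18].

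Section 2 introduces the model and its scattering problem, and section 3 lists the quenches covered. In section 4 we state the result and derive two tools. Section 5 contains the proof and its dynamical consequences, and section 6 is a summary. The estimates are collected in three appendices.

## 2. Theoretical description and scattering problem

We use the untrapped GP equations of [4], with equal intra- and inter-species interactions $\alpha=\beta=-g<0$:

$$
i\partial_t\Psi=\left[-\tfrac12\partial_x^2-ik_L\sigma_z\partial_x+\Omega\sigma_x-g\,\Psi^\dagger\Psi\right]\Psi ,\qquad \int\Psi^\dagger\Psi\,dx=1 . \tag{1}
$$

Here $\Psi=(\psi_\uparrow,\psi_\downarrow)^T$. The condensate is prepared at $k_L=\Omega=0$ in the soliton

$$
\psi_\uparrow=\psi_\downarrow=\tfrac12\sqrt\eta\,\operatorname{sech}\eta x,\qquad \eta=g/2 . \tag{2}
$$

At $t=0$ the SO coupling jumps to $k_L>0$, while $\Omega$ remains zero. Set

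$$
\Psi=\frac{\eta}{\sqrt g}\,e^{ik_L^2t/2-ik_Lx\sigma_z}\,\phi(\eta x,\eta^2t),\qquad \kappa=\frac{k_L}{\eta}.
$$

In the rescaled variables, $\phi$ solves the Manakov problem

$$
i\phi_t+\tfrac12\phi_{xx}+|\phi|^2\phi=0,\qquad \phi(x,0)=\frac{\operatorname{sech}x}{\sqrt2}\,(e^{i\kappa x},e^{-i\kappa x})^T . \tag{3}
$$

Its spectral problem [10] is $u'=\phi^Tw$, $w'=-sw-\bar\phi u$, where $s=-2i\lambda$ and $\lambda$ is the usual spectral parameter. In terms of

$$
B=\frac{e^{i\kappa x}w_1+e^{-i\kappa x}w_2}{\sqrt2},\qquad D=i\,\frac{e^{i\kappa x}w_1-e^{-i\kappa x}w_2}{\sqrt2},
$$

it reads

$$
u'=\operatorname{sech}x\,B,\qquad B'=-sB+\kappa D-\operatorname{sech}x\,u,\qquad D'=-sD-\kappa B . \tag{4}
$$

For $\operatorname{Re}s\ge0$, we take the solution with $(u,B,D)\to(1,0,0)$ as $x\to-\infty$ and define $a(s)=u(+\infty)$. Clearly $a(\bar s)=\overline{a(s)}$. Equation (4) gives

$$
\left(|u|^2+|B|^2+|D|^2\right)'=-2\operatorname{Re}s\,\left(|B|^2+|D|^2\right).
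$$

The solution is therefore bounded by 1, and $B,D\in L^2$ when $\operatorname{Re}s>0$.

The *eigenvalues* are the zeros of $a$ with $\operatorname{Re}s>0$. A simple eigenvalue represents a soliton that holds the fraction $\operatorname{Re}s$ of the atoms and has velocity $\eta\operatorname{Im}s$ in the units of (1). Zeros on the imaginary axis are *spectral singularities*.

To pass from the spectrum to the dynamics we use theorem 1 of Huang, Ling and Zhang [16]. Suppose that $\phi$, $\phi_x$ and $x^2\phi$ are initially square integrable, all eigenvalues are simple, and there are no spectral singularities. Then, as $t\to\infty$, the solution is a multisoliton with those eigenvalues plus a remainder $O(t^{-1/2})$. The radiation modulates its positions, phases and polarizations.

## 3. Quench protocols and parametrization

The single parameter $\kappa$ covers several experiments.

- At $\Omega=0$ and SO coupling $k_i$, the stationary soliton is (2) multiplied by $e^{-ik_ix\sigma_z}$. A quench $k_i\to k_f$ gives (3) with $\kappa=|k_f-k_i|/\eta$, up to an exchange of the components.
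- A constant relative phase of the components does not change $a$. The soliton may thus be prepared at $k_i=0$ with any Rabi coupling, in either of the spin states $(1,\pm1)^T$.
- If $k_f=0$, any final Rabi coupling is removed by the rotation $e^{-i\Omega t\sigma_x}$.

Our result therefore holds for every quench $(k_i,\Omega_i)\to(k_f,\Omega_f)$ of these solitons with $k_i\Omega_i=k_f\Omega_f=0$.

For $^{39}$K, Ref. [4] takes $g=0.8$, so that $\eta=0.4$, and estimates an accessible range $0.1<k_L<2$. Both thresholds found below lie in this range.

## 4. Soliton content of the quenched Bose-Bose bright soliton

**Theorem.** *Let $\kappa_1=(2/\pi)\ln(1+\sqrt2)=0.5611\ldots$. There is a number $\kappa_2$, with $0.39<\kappa_2^2<0.40$, such that the following hold.*

1. *For $0<\kappa\le\kappa_1$ there is exactly one eigenvalue $s_1$. It is simple and real.*
2. *For $\kappa_1<\kappa<\kappa_2$ there are exactly two eigenvalues. They are simple and real, with $0<s_2<s_1<1$.*
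3. *At $\kappa=\kappa_2$ they merge into one double eigenvalue.*
4. *For $\kappa>\kappa_2$ there are exactly two eigenvalues, a non-real conjugate pair $s_\pm$. As $\kappa\to\infty$, $s_\pm\mp i\kappa\to\sqrt2-1$.*
5. *The only spectral singularity is a simple zero at $s=0$ for $\kappa=\kappa_1$.*

*As $\kappa$ grows to $\kappa_2$, $s_1$ decreases strictly from 1 and $s_2$ increases strictly from 0.*

The physical thresholds are $k_j=\eta\kappa_j$. The proof combines a series for $a$, which gives good estimates for moderate $s$ and $\kappa$, with an inequality that holds for all $s$ and $\kappa$.

### 4.1. A convergent series for the scattering coefficient

Let $e_1=(1,0)^T$ and

$$
N=\begin{pmatrix}s&-\kappa\\ \kappa&s\end{pmatrix},\qquad \Lambda_n=\begin{pmatrix}1-n^{-2}&0\\0&1\end{pmatrix},\qquad \Delta=(1+s)^2+\kappa^2 .
$$

With the Rosen-Zener variable $z=(1+\tanh x)/2$, we expand

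$$
(B,D)^T=\operatorname{sech}x\sum_{n\ge0}C_nz^n,\qquad u=1+2\sum_{n\ge0}\frac{e_1^TC_n}{n+1}\,z^{n+1}. \tag{5}
$$

The first equation of (4) then holds identically. Since

$$
(z^n\operatorname{sech}x)'=\left[(2n+1)z^n-(2n+2)z^{n+1}\right]\operatorname{sech}x,
$$

the other two give

$$
C_0=-(1+N)^{-1}e_1,\qquad C_n=2n\,(2n+1+N)^{-1}\Lambda_nC_{n-1}. \tag{6}
$$

The matrix $N-s$ is real and antisymmetric, so $|C_n|\le 2n|C_{n-1}|/(2n+1+\operatorname{Re}s)$. Hence the series converge for $z<1$ and $\operatorname{Re}s>-1$.

We have $C_0=(-1-s,\kappa)^T/\Delta$ and $\Lambda_1e_1=0$. For $n\ge1$ this gives $C_n=(\kappa/\Delta)(\kappa b_n,d_n)^T$, where $b_0=0$, $d_0=1$ and

$$
\begin{aligned}
b_n&=2n\,\frac{(2n+1+s)(1-n^{-2})\,b_{n-1}+d_{n-1}}{(2n+1+s)^2+\kappa^2},\\
d_n&=2n\,\frac{(2n+1+s)\,d_{n-1}-\kappa^2(1-n^{-2})\,b_{n-1}}{(2n+1+s)^2+\kappa^2}.
\end{aligned} \tag{7}
$$

Define

$$
p=\sum_{n\ge1}\frac{n}{n+1}\frac{b_n}{2^n},\qquad q=\sum_{n\ge1}\frac{n+2}{n+1}\frac{b_n}{2^n},\qquad r=\sum_{n\ge0}\frac{d_n}{2^n}. \tag{8}
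$$

By (4), the quantity $u(x)u(-x)-B(x)B(-x)+D(x)D(-x)$ is constant, and its limit as $x\to\infty$ is $a$. We evaluate it at $x=0$, where $z=1/2$ and

$$
u-B=\frac{\Delta-\kappa^2p}{\Delta},\qquad u+B=\frac{s^2-1+\kappa^2(1+q)}{\Delta},\qquad D=\frac{\kappa r}{\Delta}.
$$

The result is

$$
\Delta^2a=Z\left[s^2-1+\kappa^2(1+q)\right]+\kappa^2r^2,\qquad Z=\Delta-\kappa^2p . \tag{9}
$$

This continues $a$ analytically to $\operatorname{Re}s>-1$. Wherever $Z\ne0$, the zeros of $a$ are those of

$$
F(s,\kappa)=s^2-1+\kappa^2\left(1+q+\frac{r^2}{Z}\right). \tag{10}
$$

Appendix A provides the constants

$$
M_0=\frac\pi2-1,\qquad M_1<0.262,\qquad M_2<0.212,\qquad M_3<0.25,
$$

and the following bounds for $\operatorname{Re}s\ge0$, $\kappa\ge0$ and $j=0,1,2$:

$$
|\partial_s^jp|\le M_{j+1},\qquad |\partial_s^jq|\le\tfrac32M_{j+1},\qquad |\partial_s^j(r-1)|\le M_j, \tag{11}
$$

$$
|\partial_\kappa(\kappa^2p)|\le2\kappa M_1,\qquad |\partial_\kappa(\kappa^2q)|\le3\kappa M_1,\qquad |\partial_\kappa r|\le\kappa M_2 . \tag{12}
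$$

For real $\omega$ and real $s\ge0$, it also shows that

$$
\operatorname{Re}r(i\omega)\ge\frac\pi2-\frac{M_2}{2}(\omega^2+\kappa^2),\qquad r(s)\ge1-\frac{M_2}{2}\kappa^2 . \tag{13}
$$

### 4.2. A constraint on every zero

We introduce the Legendre moments

$$
Y_n=(f_n,h_n)^T=\frac12\int P_n(\tanh x)\operatorname{sech}x\,(B,D)^T\,dx .
$$

Multiply the last two equations of (4) by $P_n(\tanh x)\operatorname{sech}x$ and integrate by parts, using

$$
(2n+1)\left[(1-y^2)P_n'-yP_n\right]=n^2P_{n-1}-(n+1)^2P_{n+1},\qquad (2n+1)P_n=P_{n+1}'-P_{n-1}' .
$$

For $n\ge1$ we obtain

$$
(2n+1)NY_n+(n+1)^2\Lambda_{n+1}Y_{n+1}-n^2\Lambda_nY_{n-1}=0 . \tag{14}
$$

The first equation of (4) and the case $n=0$ give

$$
a=1+2f_0,\qquad (1+s)f_0-\kappa h_0=-1,\qquad h_1+sh_0+\kappa f_0=0 . \tag{15}
$$

Appendix B deduces from (14) that, for all $\kappa$ and all $\operatorname{Re}s\ge0$,

$$
174|h_1|^2\le105\operatorname{Re}(\bar h_0h_1)+10|h_0|^2 . \tag{16}
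$$

Now let $\kappa>0$ and $a(s)=0$. Then (15) gives $h_0=(1-s)/(2\kappa)$ and $h_1=\kappa/2-sh_0$. The value $s=1$ would violate (16). Every zero with $\operatorname{Re}s\ge0$ therefore satisfies

$$
174|\gamma|^2\le105\operatorname{Re}\gamma+10,\qquad \gamma=\frac{h_1}{h_0}=\frac{\kappa^2}{1-s}-s . \tag{17}
$$

In particular, $\operatorname{Re}\gamma<0.7$.

## 5. Dynamics of the bright soliton by quenching the spin-orbit coupling

### 5.1. Birth of the second soliton

We first locate the spectral singularities. Suppose that $a(i\omega)=0$, where by symmetry $\omega\ge0$. Then

$$
\rho:=\operatorname{Re}\gamma=\frac{\kappa^2}{1+\omega^2},\qquad \operatorname{Im}\gamma=-\omega(1-\rho).
$$

With $v=1/(1-\rho)\ge1$, inequality (17) becomes $174(1+\omega^2)\le v(243-59v)$. Multiplication by $\rho=(v-1)/v$ gives $174\kappa^2\le(v-1)(243-59v)$. Maximizing the two quadratics in $v$, we find

$$
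\omega^2<\tfrac12,\qquad \kappa^2<\tfrac56 . \tag{18}
$$

It remains to examine this rectangle. Write $r=r_1+ir_2$ and $Z=Z_1+iZ_2$ at $s=i\omega$. The functions $p,q,r$ are real at $s=0$, so (11), (13) and (18) give

$$
r_1>1.42,\qquad |r_2|\le0.262\,\omega,\qquad |\operatorname{Im}q|\le0.318\,\omega,
$$

$$
0<Z_1\le2.06-\omega^2,\qquad 1.82\,\omega\le Z_2\le2.18\,\omega,\qquad |Z|^2\le4.82 .
$$

It follows that

$$
\operatorname{Im}(r^2\bar Z)=2r_1r_2Z_1-(r_1^2-r_2^2)Z_2\le\omega\left[1.08\,r_1-1.82\,(r_1^2-0.035)\right]\le-2.07\,\omega .
$$

Also $|Z|^2\operatorname{Im}q\le1.54\,\omega$. Inserting both bounds in (10), we have throughout (18)

$$
\operatorname{Im}F(i\omega,\kappa)\le-0.1\,\kappa^2\omega,\qquad\text{and hence}\qquad \partial_sF(0,\kappa)\le-0.1\,\kappa^2 . \tag{19}
$$

A spectral singularity can thus occur only at $s=0$, and it is then simple.

At $s=0$, system (4) is the Bloch equation of a two-level atom with Rabi frequency $\operatorname{sech}x$ and detuning $\kappa$, and $u$ is the population difference. For this pulse of area $\pi$, the Rosen-Zener transition probability is $\operatorname{sech}^2(\pi\kappa/2)$ [17]. Therefore

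$$
a(0)=1-2\operatorname{sech}^2(\pi\kappa/2), \tag{20}
$$

which vanishes only at $\kappa_1$. This proves statement 5.

We can now count the eigenvalues. At $\kappa=0$, equation (9) gives $a=(s-1)/(s+1)$, which has one zero. By (9) and (11), $a\to1$ as $|s|\to\infty$ in $\operatorname{Re}s\ge0$, uniformly for bounded $\kappa$. The argument principle shows that the number of eigenvalues can change only at $\kappa_1$.

At $(s,\kappa)=(0,\kappa_1)$ we have $\partial_sa<0$ by (19) and $\partial_\kappa a>0$ by (20). The simple zero therefore crosses into the right half-plane as $\kappa$ increases. Counted with multiplicity, there is **one eigenvalue for $\kappa\le\kappa_1$ and there are two for every $\kappa>\kappa_1$**. A single eigenvalue is real by symmetry, which proves statement 1.

### 5.2. Transition from the bound state to splitting

Let $s\ge0$ be real. By (11), $Z>0$ and

$$
F\ge s^2-1+0.6\,\kappa^2 . \tag{21}
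$$

A real zero with $\kappa>0$ thus has $s<1$. By (17) it also satisfies

$$
\kappa^2=(1-s)(s+\gamma)\le\tfrac14(1+\gamma)^2<\tfrac34 . \tag{22}
$$

We claim that $\partial_\kappa F>0$ for $0<\kappa^2\le5/6$. The part $\kappa^2(1+q)$ has derivative at least $\kappa(2-3M_1)>0$. For the remaining part,

$$
\kappa\,\partial_\kappa\ln\frac{\kappa^2r^2}{Z}=\frac{2Z-\kappa\,\partial_\kappa Z}{Z}+\frac{2\kappa\,\partial_\kappa r}{r}.
$$

By (11)–(13), the two terms on the right obey

$$
\frac{2Z-\kappa\,\partial_\kappa Z}{Z}\ge\frac{2(1+s)^2-4M_1\kappa^2}{(1+s)^2+(1+M_1)\kappa^2}>0.54,\qquad \left|\frac{2\kappa\,\partial_\kappa r}{r}\right|\le\frac{2M_2\kappa^2}{1-M_2\kappa^2/2}<0.39 .
$$

This proves the claim.

For $0\le s<1$ we have $F(s,0)<0$, and $F>0$ for large $\kappa$. By (22) and the claim, there is exactly one $\kappa=K(s)>0$ with $F(s,\kappa)=0$, and $K$ is smooth. It satisfies $K(0)=\kappa_1$. Also $K'(0)>0$ by (19), and $K(s)\to0$ as $s\to1$ by (21). We define

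$$
\kappa_2=\max_{0\le s<1}K(s)>\kappa_1 . \tag{23}
$$

Let $s_*>0$ be any critical point of $K$. It is a multiple zero of $a$ at $\kappa=K(s_*)$. The count of section 5.1 then implies that $K(s_*)>\kappa_1$, that this zero is exactly double, and that there is no other. Thus $K$ takes the value $K(s_*)$ only at $s_*$. Since $K$ is smaller near both ends of the interval, $s_*$ is its unique global maximum point.

Consequently $K$ rises strictly from $\kappa_1$ to $\kappa_2$ and then falls strictly to zero. The equation $K(s)=\kappa$ has two simple solutions for $\kappa_1<\kappa<\kappa_2$, one double solution at $\kappa_2$, and none beyond. In the last case the two eigenvalues must form a non-real conjugate pair.

This proves statements 2 and 3, the first part of statement 4, and the monotonicity of $s_1$ and $s_2$. The pair $(s_*,\kappa_2)$ is the unique solution of $F=\partial_sF=0$ with $s,\kappa>0$. Appendix C shows that $0.39<\kappa_2^2<0.40$.

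### 5.3. Strong quenches

Put $s=i\kappa+\xi$, with $\xi$ in a compact subset of the right half-plane. Let $\Pi$ be the orthogonal projection onto $(1,i)^T$. As $\kappa\to\infty$,

$$
(2n+1+N)^{-1}\to\frac{\Pi}{2n+1+\xi},\qquad\text{while}\qquad \Pi\Lambda_n\Pi=\left(1-\frac{1}{2n^2}\right)\Pi .
$$

By (6), $|C_n|=O(n^{-1/2})$ uniformly in $\kappa$ and $\xi$. We may therefore pass to the limit term by term in (5) at $z=1$. With $c=(1+\xi)/2$, Gauss's summation formula gives

$$
a\to{}_2F_1\!\left(\tfrac1{\sqrt2},-\tfrac1{\sqrt2};c;1\right)=\frac{\Gamma(c)^2}{\Gamma(c+1/\sqrt2)\,\Gamma(c-1/\sqrt2)} .
$$

This is the Satsuma-Yajima coefficient of one isolated component [12]. It has a simple zero at $\xi=\sqrt2-1$, and Hurwitz's theorem completes the proof of statement 4. ∎

### 5.4. Long-time spin dynamics

For $\kappa\ne\kappa_1,\kappa_2$, the theorem verifies the spectral hypotheses of [16], and the initial data (3) are smooth and decay exponentially. The long-time states are given in table 1.

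**Table 1.** Outcome of the quench, up to a remainder $O(t^{-1/2})$. For $g=0.8$, $k_1=0.2244\ldots$ and $0.2497<k_2<0.2530$.

| SO coupling | Long-time state |
|---|---|
| $0<k_L<k_1$ | One soliton at rest, holding the fraction $s_1$ of the atoms |
| $k_1<k_L<k_2$ | A bound two-soliton breather, with beat frequency $\eta^2(s_1^2-s_2^2)/2$ |
| $k_L>k_2$ | Two solitons with velocities $\pm\eta\operatorname{Im}s_+$, each holding the fraction $\operatorname{Re}s_+$ |

The values $k_L=0.1$ and $0.2$ used in [4] both lie below $k_1$. The decay and revival seen there is therefore a transient beat between one soliton and its radiation. At $k_L=0.2$, equation (20) gives $|a(0)|\approx0.14$. The radiation at zero velocity is then strong, which is consistent with the pronounced revivals.

A bound two-soliton state exists only in the narrow window $k_1<k_L<k_2$, which the runs reported in [4] do not sample. Splitting begins at about half the value $0.5$ quoted there.

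The evolution preserves the symmetry $\psi_\uparrow(x,t)=\psi_\downarrow(-x,t)$, so the two fragments are mirror images with opposite spin polarization. Since the zero at $\kappa_2$ is exactly double and $\partial_\kappa F>0$, their speed grows as $\sqrt{k_L-k_2}$ just above threshold. For strong quenches the speed approaches $k_L$, and each fragment carries the fraction $\sqrt2-1$ of the atoms.

## 6. Summary

We have classified the solitons produced by an SO quench of a Bose-Bose bright soliton for all quench strengths. A second soliton appears exactly at $k_L=(g/\pi)\ln(1+\sqrt2)$ and stays bound to the first until a unique splitting threshold is reached. No third soliton is ever produced, and the fragments never rebind at larger coupling. This replaces the numerical picture of [4] for this quench by a proved phase diagram, which includes a breather regime and shows that the revivals below it are transient. The same thresholds apply to soliton trapping in the Manakov model of birefringent fibres.

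The analysis relies on integrability after the quench. It does not cover a trap, unequal interaction strengths, or SO and Rabi couplings acting together. At the two thresholds themselves we have determined the spectrum, but not the long-time asymptotics.

## Appendix A. Bounds on the series

Write

$$
(2j+1+N)^{-1}=\int_0^\infty e^{-(2j+1+s)\tau}R(\kappa\tau)\,d\tau ,
$$

where $R(\kappa\tau)=e^{-\tau(N-s)}$ is a plane rotation. Then (6) and (7) give

$$
\begin{pmatrix}\kappa b_n\\ d_n\end{pmatrix}=\int_{\mathbb R_+^n}e^{-sT}\,V\,d\nu_n,\qquad d\nu_n=\prod_{j=1}^n2j\,e^{-(2j+1)\tau_j}\,d\tau_j ,
$$

with

$$
T=\tau_1+\dots+\tau_n,\qquad V=R(\kappa\tau_n)\Lambda_n\cdots R(\kappa\tau_1)\Lambda_1\,(0,1)^T .
$$

The real vector $V$ satisfies $|\partial_\kappa^jV|\le T^j$, because $\|\Lambda_n\|=1$. It equals $(0,1)^T$ at $\kappa=0$. Conjugation by $\sigma_z$ shows that $V_1$ is odd in $\kappa$ and $V_2$ is even. Hence

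$$
|V_1|\le\kappa T,\qquad |\partial_\kappa V_1|\le T,\qquad |\partial_\kappa V_2|\le\kappa T^2,\qquad 1-\tfrac12\kappa^2T^2\le V_2\le1 . \tag{A.1}
$$

Under $\nu_n$, the variable $T$ has density $2n\,e^{-3T}(1-e^{-2T})^{n-1}$. Indeed, both have the Laplace transform $\prod_{j\le n}2j/(2j+1+s)$. Summing these densities with weights $2^{-n}$ over $n\ge1$ gives $e^{-T}\operatorname{sech}^2T$. We therefore define

$$
M_j=\int_0^\infty T^je^{-T}\operatorname{sech}^2T\,dT .
$$

Direct integration gives $M_0=\pi/2-1$. For $j\ge1$,

$$
M_j=4\,j!\sum_{m\ge1}\frac{(-1)^{m-1}m}{(2m+1)^{j+1}} .
$$

With Catalan's constant $G=0.915965\ldots$, this gives $M_1=2G-\pi/2<0.262$ and $M_2=\pi^3/8-4G<0.212$. The first three terms of the alternating series give $M_3<0.25$.

The rational weights in $p$ and $q$ are at most $1$ and $3/2$. Differentiating under the integral and applying (A.1) proves (11) and (12).

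For (13), we use $XY\ge X+Y-1$ for $X,Y\le1$ to obtain

$$
V_2\cos\omega T\ge1-\tfrac12(\omega^2+\kappa^2)T^2 .
$$

For real $s\ge0$, we use $e^{-sT}V_2\ge-\frac12\kappa^2T^2$. Integrating these two inequalities and adding $d_0=1$ gives (13).

## Appendix B. Proof of the moment inequality

It suffices to treat $\operatorname{Re}s>0$, because $h_0$ and $h_1$ are continuous up to the imaginary axis by dominated convergence. Parseval's identity then gives $\sum(2n+1)|Y_n|^2<\infty$.

Take the real part of the scalar product of (14) with

$$
\theta_nY_n-\frac{\mu_{n+1}Y_{n+1}+\mu_nY_{n-1}}{2n+1},
$$

where

$$
\theta_1=\tfrac23,\quad \theta_n=1\ \ (n\ge2),\qquad \mu_1=0,\quad \mu_2=\tfrac43,\quad \mu_n=n\ \ (n\ge3),
$$

and sum over $1\le n\le m$. The terms left at the upper end are bounded by a constant times $m^2(|Y_{m-1}|^2+|Y_m|^2+|Y_{m+1}|^2)$. They tend to zero along a subsequence, since $\sum1/m$ diverges. We pass to the limit along this subsequence.

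*Terms containing $N$.* The anti-Hermitian part of $N$ cancels. What remains is $\operatorname{Re}s$ times

$$
2|Y_1|^2-\tfrac83\operatorname{Re}(Y_1^\dagger Y_2)+2|Y_2|^2+\sum_{n\ge3}n|Y_n-Y_{n-1}|^2\ \ge0 .
$$

*The other terms.* These separate into the two components. Let $y_n=f_n$ with $\varepsilon=1$, or $y_n=h_n$ with $\varepsilon=0$. Put $\ell_n=n^2-\varepsilon$ and $c_n=[n(n+1)-\varepsilon]/2$.

The terms containing $\theta_n$ telescope to

$$
-\tfrac23\ell_1\operatorname{Re}(\bar y_0y_1)-\tfrac13\ell_2\operatorname{Re}(\bar y_1y_2).
$$

The terms containing $\mu$ contribute, for $n=1$ and $n=2$,

$$
-\tfrac49\left[\ell_2|y_2|^2-\ell_1\operatorname{Re}(\bar y_0y_2)\right]-\tfrac15\left[3\ell_3|y_3|^2-\tfrac43\ell_2|y_1|^2+\left(\tfrac43\ell_3-3\ell_2\right)\operatorname{Re}(\bar y_1y_3)\right].
$$

For each $n\ge3$ they contribute

$$
\begin{aligned}
&-\frac{\operatorname{Re}\left\{[(n+1)\bar y_{n+1}+n\bar y_{n-1}]\,[\ell_{n+1}y_{n+1}-\ell_ny_{n-1}]\right\}}{2n+1}\\
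&\qquad=\frac{n(n+1)+\varepsilon}{2(2n+1)}\,|y_{n+1}-y_{n-1}|^2+c_{n-1}|y_{n-1}|^2-c_{n+1}|y_{n+1}|^2 .
\end{aligned}
$$

The sum over $n\ge3$ is thus at least $c_2|y_2|^2+c_3|y_3|^2$.

Collecting terms, the $f$ component contributes at least

$$
\tfrac45|f_1|^2+\tfrac76|f_2|^2+\tfrac7{10}|f_3|^2-\operatorname{Re}(\bar f_1f_2)-\tfrac13\operatorname{Re}(\bar f_1f_3).
$$

This is nonnegative, because $\frac45>\frac3{14}+\frac5{126}$. The $h$ component contributes at least

$$
\tfrac{16}{15}|h_1|^2+\tfrac{11}9|h_2|^2+\tfrac35|h_3|^2-\tfrac43\operatorname{Re}\left[\bar h_2\left(h_1-\tfrac13h_0\right)\right]-\tfrac23\operatorname{Re}(\bar h_0h_1).
$$

All contributions add up to zero, so this last expression is at most zero. Minimizing it over $h_2$ and $h_3$ gives

$$
\tfrac{16}{15}|h_1|^2-\tfrac4{11}\left|h_1-\tfrac13h_0\right|^2-\tfrac23\operatorname{Re}(\bar h_0h_1)\le0 .
$$

Multiplication by $495/2$ yields (16).

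## Appendix C. Enclosure of the splitting threshold

Eight steps of the recurrence (7), which can be carried out by hand, give the values in table 2.

**Table 2.** The sums (8), truncated after $n=8$, and the resulting values of (10).

| $s$ | $\kappa^2$ | $p$ | $q$ | $r$ | $F$ |
|---|---|---|---|---|---|
| 0.3 | 0.39 | 0.1084 | 0.2459 | 1.4738 | $-0.0084$ |
| 0.3 | 0.40 | 0.1083 | 0.2456 | 1.4731 | $0.0124$ |
| 0.4 | 0.40 | 0.1009 | 0.2296 | 1.4558 | $0.0173$ |

For $n\ge9$ we have $|(\kappa b_n,d_n)|\le\prod_{j=1}^{9}2j/(2j+1)<0.284$. The omitted tails are therefore below $0.002$ for $p$ and $q$, and below $0.0012$ for $r$. Since $Z>2.03$ in all three rows, each listed value of $F$ is in error by less than $0.002$.

The first row gives $K(0.3)^2>0.39$, and hence $\kappa_2^2>0.39$.

For the upper bound, fix $\kappa^2=0.4$ and let primes denote $\partial_s$. Then

$$
F''=2+0.4\left[q''+\frac2Z\left(r'-\frac{rZ'}{Z}\right)^2+\frac{2rr''}{Z}-\frac{r^2Z''}{Z^2}\right].
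$$

For $s\ge0$, the bounds (11) give $Z\ge1.295$ and $1.9\le Z''\le2.1$. Thus

$$
F''\ge2-0.4\,(0.375+0.515+3.10)>0.4 .
$$

For $0.3\le s\le0.4$, they give $Z\ge1.985$ and $|Z'|\le2.885$. Thus

$$
F''\le2+0.4\,(0.375+6.54+0.34)<5 .
$$

By table 2, $F(0.3)>0.0104$, and the chord of $F$ over $[0.3,0.4]$ has slope between $0$ and $0.09$. There are three ranges to consider.

- On $[0.3,0.4]$, we have $F>0.0104-5(0.1)^2/8>0$.
- For $s>0.4$, convexity gives $F>F(0.4)>0$.
- For $s=0.3-y$ with $0<y\le0.3$, we have $F>0.0104-0.09y+0.2\,y(y+0.1)$. This quadratic has negative discriminant, so it is positive.

Hence $F>0$ for all $s\ge0$ at $\kappa^2=0.4$. Since $F$ increases with $\kappa$, it follows that $\kappa_2^2<0.40$.
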